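# FREE PRODUCTS OF NON-SEMISIMPLE TENSOR CATEGORIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Free products of arbitrary tensor categories are obtained by gluing module categories. Amalgamation over a finite tensor subcategory is shown to be governed by a flatness condition.

## Introduction

The purpose of this paper is to remove semisimplicity from the construction of free products of tensor categories, and to allow amalgamation.

Motivated by the work of D. Bisch and V. Jones on subfactors [2], S. Yamagami constructed free products of semisimple tensor categories over $\mathbb C$ in [17]. For semisimple C\*-tensor categories, a diagrammatic construction and a universal property were given by S. Ghosh, C. Jones and B. M. Reddy [9, 10]; see M. Valvekens [14] for C\*-2-categories. When fibre functors are available one can take free products of Hopf algebras. Their simple comodules were determined by S. Wang [16] in the compact case and by J. Bichon and S. Riche [1, Proposition 5.1] in general. We know of no earlier construction that needs neither semisimplicity nor a fibre functor.

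Without semisimplicity, the free product is no longer controlled by alternating words of simple objects. For instance, in characteristic zero the category of representations of the additive group has one simple object, with one-dimensional $\mathrm{Ext}^1$. In the free product of two copies, $\mathrm{Ext}^1(\mathbf 1,\mathbf 1)$ is the free Lie algebra on two generators.

We work over an algebraically closed field of any characteristic and prove the following.

1. *Every family of tensor categories has a free product.* It contains the factors, it is rigid if they are, and its simple objects are the alternating words of non-trivial simple objects (Theorem 3.2).
2. *The free product amalgamated over a finite tensor subcategory $\mathcal B$ exists if the factors are flat over $\mathcal B$*, and it has the expected normal form. Flatness is automatic for finite factors, and for arbitrary factors when $\mathcal B$ is a fusion category of non-zero dimension. For rigid semisimple factors, $\mathcal B$ need not be finite (Theorem 3.1).
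3. *Flatness is necessary.* A rigid tensor category is flat over a finite $\mathcal B$ if and only if its amalgamated free product with every finite tensor category containing $\mathcal B$ exists (Theorem 4.1). Combined with a theorem of S. Skryabin [13], this shows that amalgamated free products do not always exist (Corollary 4.2).

We give no criterion for amalgamating non-semisimple categories over an infinite subcategory.

Our method avoids associativity transformations. As in van der Waerden's treatment of free products of groups [15], we first construct the free module and then recover the tensor product from its endomorphisms. The free module is built one letter at a time, in the manner of P. M. Cohn's free products of rings [4]. Each step is a pushout of abelian categories, which we obtain in Appendix A from Milnor's patching theorem [11].

### Notation and Terminology

The ground field $k$ is algebraically closed. Categories and functors are $k$-linear, and categories are essentially small except for ind-completions. An abelian category is *locally finite* if its objects have finite length and its hom-spaces are finite-dimensional. Its set of isomorphism classes of simple objects is denoted by $\mathrm{Spec}$. A full subcategory is *closed* if it is stable under finite direct sums, subobjects and quotients. A *closed embedding* is an equivalence onto a closed subcategory.

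A *tensor category* is a locally finite monoidal category with biexact tensor product and simple unit $\mathbf 1$. As in [17], rigidity is not part of the definition; the rigid ones are the tensor categories of [8]. Finite tensor categories and fusion categories are as in [8], and hence rigid. Tensor functors are exact and strong monoidal, and tensor subcategories are closed. A *$\mathcal C$-module* is an abelian category with a biexact left action of $\mathcal C$. For an algebra $A$ in $\mathcal C$, the categories of right modules, left modules and bimodules are $\mathcal C_A$, ${}_A\mathcal C$ and ${}_A\mathcal C_A$.

Let $\{\mathcal C_i\}_{i\in I}$ be a non-empty family of tensor categories with a common tensor subcategory $\mathcal B$. A *cone* into a tensor category $\mathcal T$ consists of tensor functors $F_{\mathcal B}:\mathcal B\to\mathcal T$ and $F_i:\mathcal C_i\to\mathcal T$ with monoidal isomorphisms $F_i|_{\mathcal B}\cong F_{\mathcal B}$.

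The *amalgamated free product* is a cone $\iota$ into a tensor category $\mathcal E$ with the following property. Given any cone into $\mathcal T$, there are a tensor functor $F:\mathcal E\to\mathcal T$ and an isomorphism of $F\circ\iota$ with the given cone, and this pair is unique up to a unique monoidal isomorphism. When $\mathcal B$ is the category $\mathrm{vec}$ of multiples of $\mathbf 1$, we speak of the *free product*.

## 1. Induced Module Categories

Let $\mathcal B$ be a rigid tensor subcategory of a tensor category $\mathcal C$, let $A$ be an algebra in $\mathcal B$, and let $\mathcal N$ be a $\mathcal C$-module. Every right $A$-module $Z$ is the coequalizer of $Z\otimes A\otimes A\rightrightarrows Z\otimes A$. Hence right exact $\mathcal C$-module functors $F:\mathcal C_A\to\mathcal N$ correspond to left $A$-modules $N$ in $\mathcal N$, by $N=F(A)$ and $F=-\otimes_AN$. The same holds with $\mathcal B$ in place of $\mathcal C$, so restriction is an equivalence between categories of right exact module functors:

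$$\mathrm{Rex}_{\mathcal C}(\mathcal C_A,\mathcal N)\simeq \mathrm{Rex}_{\mathcal B}(\mathcal B_A,\mathcal N).\tag{1}$$

We write $\mathrm{Tor}^A_n(Z,N)$ for the homology of the bar complex $Z\otimes A^{\otimes\bullet}\otimes N$. It has long exact sequences in both variables, and $\mathrm{Tor}_0^A(Z,N)=Z\otimes_AN$. It vanishes for $n>0$ if $Z=A$, and

$$\mathrm{Tor}^A_n(X\otimes Z,N)\cong X\otimes\mathrm{Tor}^A_n(Z,N)\qquad(X\in\mathcal C).\tag{2}$$

**Lemma 1.1** (Ideals). *The closed submodules of $\mathcal B_A$ are the categories $\mathcal B_{A/J}$, where $J$ is an ideal of $A$.*

*Proof.* Let $\mathcal K$ be a closed submodule, and let $A/J$ be the largest quotient of the right module $A$ that lies in $\mathcal K$. For $K\in\mathcal K$, the action $K\otimes A\to K$ transposes to a module map $A\to{}^*K\otimes K$. Its target lies in $\mathcal K$, so it kills $J$, that is, $KJ=0$. Taking $K=A/J$ shows that $J$ is two-sided, and thus $\mathcal K\subset\mathcal B_{A/J}$. Conversely, any $Z\in\mathcal B_{A/J}$ is a quotient of $Z\otimes A/J\in\mathcal K$. □

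Until Proposition 1.5 we assume that $\mathcal B$ is finite. An algebra is *semiprime* if it has no non-zero nilpotent ideal. It is *exact* if $P\otimes Z$ is a projective module for every projective object $P$ and every module $Z$. We use the theorem of Coulembier, Stroiński and Zorman [5]: *an algebra in a finite tensor category is semiprime if and only if it is exact, if and only if it is a finite product of simple algebras.* For $\mathcal B=\mathrm{vec}$ this is classical.

**Lemma 1.2** (Complements). *Let $\mathcal L$ be a locally finite $\mathcal B$-module.*

(i) *$\mathcal L$ is the directed union of its finite closed submodules, and each of these has the form $\mathcal B_A$.*

(ii) *If $\mathcal M\subset\mathcal L$ is a closed submodule, the objects with no composition factor in $\mathcal M$ form a closed submodule.*

*Proof.* (i) Let $P$ be a projective generator of $\mathcal B$. The closed submodule generated by $M$ is the closed subcategory generated by the single object $P\otimes M$, so it is finite. Finite modules have the form $\mathcal B_A$ by [8, §7.10].

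(ii) Let $S\notin\mathcal M$ be simple, and write the closed submodule it generates as $\mathcal B_A$. A nilpotent ideal $J$ kills $S$, so $\mathcal B_{A/J}=\mathcal B_A$ and $J=0$. Thus $A$ is exact. On the simple objects of an exact module category, the relation "$S'$ is a composition factor of some $B\otimes S$" is symmetric [8, §7.6]. Hence no $B\otimes S$ has a composition factor in $\mathcal M$. □

In particular, let $\mathcal C^\circ$ be the category of objects of $\mathcal C$ with no composition factor in $\mathcal B$. It is stable under multiplication by $\mathcal B$ on either side.

**Definition.** $\mathcal C$ is *flat* over $\mathcal B$ if, for every semiprime algebra $A$ in $\mathcal B$ and every $Z\in\mathcal C_A$, there is an epimorphism $u:U\to\mathbf 1$ in $\mathcal C$ such that $u\otimes1_Z:U\otimes Z\to Z$ factors in $\mathcal C_A$ through the action $Z\otimes A\to Z$.

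For rigid $\mathcal C$ this says that $\otimes_A$ is biexact for all simple algebras $A$ in $\mathcal B$; see Theorem 4.1.

**Lemma 1.3.** *$\mathcal C$ is flat over $\mathcal B$ in each of the following cases.*

(i) *$\mathcal B$ is a fusion category of non-zero global dimension, for example $\mathrm{vec}$ or any fusion category in characteristic zero.*

(ii) *$\mathcal C$ is a finite tensor category.*

*Proof.* Let $A$ be semiprime. In case (i), $\mathcal B_A$ is semisimple, because $A$ is exact and $\mathbf 1$ is projective. Over a fusion category of non-zero dimension such an algebra is separable [7, §§2.5–2.6], which means that $A\otimes A\to A$ has a bimodule section. Then $Z\otimes A\to Z$ splits, and we take $U=\mathbf 1$.

In case (ii), every ideal of $A$ in $\mathcal C$ lies in $\mathcal B$. So $A$ is semiprime, hence exact, in $\mathcal C$. We take for $U$ a projective cover of $\mathbf 1$. □

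**Proposition 1.4** (Induction). *Let $\mathcal C$ be flat over $\mathcal B$. Every locally finite $\mathcal B$-module $\mathcal M$ is a closed $\mathcal B$-submodule of a locally finite $\mathcal C$-module $\mathcal C\boxtimes_{\mathcal B}\mathcal M$ with the following properties.*

(i) *Every object is a quotient of some $X\otimes M$ with $X\in\mathcal C$ and $M\in\mathcal M$.*

(ii) *For every $\mathcal C$-module $\mathcal N$, restriction is an equivalence from exact $\mathcal C$-module functors $\mathcal C\boxtimes_{\mathcal B}\mathcal M\to\mathcal N$ to exact $\mathcal B$-module functors $\mathcal M\to\mathcal N$.*

(iii) *Closed submodules $\mathcal K,\mathcal K'\subset\mathcal M$ induce closed submodules of $\mathcal C\boxtimes_{\mathcal B}\mathcal M$, and*

$$(\mathcal C\boxtimes_{\mathcal B}\mathcal K)\cap\mathcal M=\mathcal K,\qquad(\mathcal C\boxtimes_{\mathcal B}\mathcal K)\cap(\mathcal C\boxtimes_{\mathcal B}\mathcal K')=\mathcal C\boxtimes_{\mathcal B}(\mathcal K\cap\mathcal K').$$

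(iv) *The objects with no composition factor in $\mathcal M$ form a closed $\mathcal B$-submodule, denoted by $\mathcal C^\circ\boxtimes_{\mathcal B}\mathcal M$.*

*Proof.* For $\mathcal M=\mathcal B_A$ put $\mathcal C\boxtimes_{\mathcal B}\mathcal M=\mathcal C_A$. By the universal property (1), this depends functorially on $\mathcal M$ alone. By Lemma 1.1, the inclusion of a closed submodule induces a closed embedding $\mathcal C_{A/J}\subset\mathcal C_A$. For general $\mathcal M$, take the directed union over the finite closed submodules.

Statement (iv) follows from Lemma 1.2, and the other statements need only be checked for $\mathcal M=\mathcal B_A$. There (i) is clear. For (iii), note that $\mathcal C_{A/J}\cap\mathcal B_A=\mathcal B_{A/J}$ and $\mathcal C_{A/J}\cap\mathcal C_{A/J'}=\mathcal C_{A/(J+J')}$.

For (ii), in view of (1), suppose that $F=-\otimes_AN$ is exact on $\mathcal B_A$. We must show that it is exact on $\mathcal C_A$. Applying $F$ to bar resolutions gives $\mathrm{Tor}_1^A(Z,N)=0$ for $Z\in\mathcal B_A$.

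Let $J$ be a maximal nilpotent ideal, so that $\bar A=A/J$ is semiprime. For $Z\in\mathcal C_{\bar A}$ choose $u$ as in the definition of flatness. By (2), the epimorphism

$$u\otimes1:U\otimes\mathrm{Tor}_1^A(Z,N)\longrightarrow\mathrm{Tor}_1^A(Z,N)$$

factors through $\mathrm{Tor}_1^A(Z\otimes\bar A,N)\cong Z\otimes\mathrm{Tor}_1^A(\bar A,N)=0$. Thus $\mathrm{Tor}^A_1(Z,N)=0$. An arbitrary $Z\in\mathcal C_A$ has the finite filtration $\{ZJ^r\}$, whose quotients lie in $\mathcal C_{\bar A}$. So $\mathrm{Tor}_1^A(-,N)$ vanishes on $\mathcal C_A$. □

The notation agrees with the balanced tensor product of [6]. Indeed, a simple object of $\mathcal C_A$ is a quotient of $X\otimes A$ with $X$ simple, so its underlying object lies either in $\mathcal B$ or in $\mathcal C^\circ$. Hence $\mathcal C^\circ\boxtimes_{\mathcal B}\mathcal B_A$ is the category of $A$-modules in $\mathcal C^\circ$. For $\mathcal B=\mathrm{vec}$ we get Deligne's product, whose simple objects are the products of simple objects.

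When $\mathcal C$ is rigid and semisimple, $\mathcal B$ need not be finite. The argument is a categorical counterpart of Chirvasitu's flatness theorem for cosemisimple Hopf algebras [3]. Call a $\mathcal B$-module *separable* if it is a direct sum of modules $\mathcal B_A$ with $A$ separable.

**Proposition 1.5.** *Let $\mathcal C$ be rigid and semisimple, let $\mathcal B$ be any rigid tensor subcategory, and let $\mathcal M$ be a separable $\mathcal B$-module. Then $\mathcal M$ is semisimple, and its closed submodules are separable direct summands. The conclusions of Proposition 1.4 hold for $\mathcal M$, and $\mathcal C\boxtimes_{\mathcal B}\mathcal M$ is again a separable $\mathcal B$-module.*

*Proof.* For separable $A$, every module or bimodule is a summand of a free one, so $\mathcal B_A$, $\mathcal C_A$ and ${}_A\mathcal C_A$ are semisimple. On the simple objects of a semisimple module, "$S'$ is a summand of some $B\otimes S$" is an equivalence relation, by rigidity. Hence closed submodules are direct summands. Those of $\mathcal M$ are separable by Lemma 1.1, since quotients of separable algebras are separable.

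For $\mathcal M=\bigoplus\mathcal B_A$ put $\mathcal C\boxtimes_{\mathcal B}\mathcal M=\bigoplus\mathcal C_A$. Then (i) and (iii) follow as before, and (iv) follows from the preceding paragraph. Statement (ii) follows from (1), because additive functors on semisimple categories are exact.

It remains to show that a simple $Z\in\mathcal C_A$ generates a separable $\mathcal B$-module. For $Z'\in\mathcal C_A$, the internal hom $\underline{\mathrm{Hom}}(Z,Z')$ exists as a subobject of $Z'\otimes Z^*$. Write the algebra $E=\underline{\mathrm{Hom}}(Z,Z)$ as $D\oplus E'$ with $D\in\mathcal B$ and $E'\in\mathcal C^\circ$. Then $D$ is the internal endomorphism algebra of $Z$ over $\mathcal B$, and the projection $\pi:E\to D$ is a map of $D$-bimodules. By monadicity of the internal hom (Ostrik's argument, [8, §7.10]), $Z$ generates the $\mathcal C$-module $\mathcal C_E$ and the $\mathcal B$-module $\mathcal B_D$.

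As $\mathcal C_E$ is a summand of $\mathcal C_A$, its category ${}_E\mathcal C_E$ of module endofunctors is a summand of ${}_A\mathcal C_A$, and is therefore semisimple. So $E\otimes E\to E\otimes_DE$ has a bimodule section $g$. The composite

$$D=D\otimes_DD\longrightarrow E\otimes_DE\xrightarrow{\ g\ }E\otimes E\xrightarrow{\pi\otimes\pi}D\otimes D$$

is a bimodule section of the multiplication of $D$. Thus $D$ is separable. □

## 2. The Free Module

Let $\{\mathcal C_i\}_{i\in I}$ have a common rigid tensor subcategory $\mathcal B$, and assume one of the following.

- **(F)** $\mathcal B$ is finite and every $\mathcal C_i$ is flat over $\mathcal B$.
- **(S)** Every $\mathcal C_i$ is rigid and semisimple.

A *total module* is a $\mathcal B$-module $\mathcal N$ together with, for each $i$, an extension of the action to $\mathcal C_i$. A *partial module* is a locally finite $\mathcal B$-module $\mathcal M$ together with closed submodules $\mathcal M_i$ and, for each $i$, an extension of the action on $\mathcal M_i$ to $\mathcal C_i$. In case (S), partial modules are required to be separable.

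A *morphism* $\mathcal M\to\mathcal N$ is an exact $\mathcal B$-module functor together with, for each $i$, an extension of its restriction to $\mathcal M_i$ to a $\mathcal C_i$-module functor. Morphisms and the natural transformations respecting all these structures form a category $\mathrm{Mor}(\mathcal M,\mathcal N)$.

Given a partial module $\mathcal M$ and an index $i$, consider the diagram of exact $\mathcal C_i$-module functors

$$\mathcal M_i\ \longleftarrow\ \mathcal C_i\boxtimes_{\mathcal B}\mathcal M_i\ \subset\ \mathcal C_i\boxtimes_{\mathcal B}\mathcal M.\tag{3}$$

The left arrow extends the identity of $\mathcal M_i$, by Proposition 1.4(ii). Let $\mathcal M'$ be the pushout provided by Proposition A.1. It is a locally finite $\mathcal C_i$-module.

The closed subcategory $\mathcal M$ of the right term meets the middle term in $\mathcal M_i$, on which the left arrow is the identity. By Proposition A.1(ii), $\mathcal M\to\mathcal M'$ is therefore a closed embedding. We make $\mathcal M'$ a partial module by setting

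$$\mathcal M'_i=\mathcal M',\qquad\mathcal M'_j=\mathcal M_j\quad(j\ne i),$$

and call it the *$i$-extension* of $\mathcal M$. The new action of $\mathcal C_i$ extends the old one on $\mathcal M_i$.

If the middle term of (3) is a direct summand of the right term, then $\mathcal M'$ is the direct sum of $\mathcal M_i$ and the complementary summand. In particular, $\mathcal M'$ is separable in case (S).

**Lemma 2.1** (One Letter). *For every total module $\mathcal N$, restriction $\mathrm{Mor}(\mathcal M',\mathcal N)\to\mathrm{Mor}(\mathcal M,\mathcal N)$ is an equivalence.*

*Proof.* By Propositions A.1(iv) and 1.4(ii), exact $\mathcal C_i$-module functors $\mathcal M'\to\mathcal N$ are equivalent to triples $(F,G,\theta)$. Here $F$ is an exact $\mathcal B$-module functor on $\mathcal M$, $G$ is an exact $\mathcal C_i$-module functor on $\mathcal M_i$, and $\theta:G\cong F|_{\mathcal M_i}$ is an isomorphism of $\mathcal B$-module functors. Such a triple amounts to $F$ together with a $\mathcal C_i$-structure on $F|_{\mathcal M_i}$. The remaining data, on $\mathcal M_j$ for $j\ne i$, are the same on both sides. □

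Now start from $\mathcal M=\mathcal B$ with all $\mathcal M_i=0$. Well-order $I$ and run through it countably many times. Take the $i$-extension at each occurrence of $i$, and take directed unions of $\mathcal M$ and of the $\mathcal M_j$ at limit stages. Such unions preserve separability, because the inclusions are then inclusions of direct summands.

Let $\mathcal E$ be the union of all stages, and let $e\in\mathcal E$ be the simple object $\mathbf 1\in\mathcal B$. Every $i$ occurs cofinally, so $\mathcal E$ is a locally finite total module.

**Proposition 2.2** (Freeness). *For every total module $\mathcal N$, evaluation at $e$ is an equivalence $\mathrm{Mor}(\mathcal E,\mathcal N)\to\mathcal N$.*

*Proof.* This is clear for the initial stage $\mathcal B$, and it passes to extensions by Lemma 2.1. It passes to limit stages because a morphism on a directed union is a compatible system of morphisms. □

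We write $T_N:\mathcal E\to\mathcal N$ for the morphism corresponding to $N\in\mathcal N$.

**Lemma 2.3** (Generation). *Let $\mathcal S$ be a class of objects of $\mathcal E$ containing $e$. Suppose that it is stable under isomorphisms, the actions of the $\mathcal C_i$, extensions, and cokernels of maps between its members. Then $\mathcal S$ contains every object.*

*Proof.* The class contains $\mathcal B$. Suppose that it contains a stage $\mathcal M$. By Proposition 1.4(i), every object of $\mathcal C_i\boxtimes_{\mathcal B}\mathcal M$ is the cokernel of a map $X'\otimes M'\to X\otimes M$, so its image in $\mathcal M'$ belongs to $\mathcal S$. By Proposition A.1(iii), $\mathcal S$ contains all simple objects of $\mathcal M'$, and hence all of $\mathcal M'$. Limit stages are immediate. □

**Lemma 2.4.** *For each $E\in\mathcal E$, the functor $N\mapsto T_N(E)$ is exact.*

*Proof.* A short exact sequence in $\mathcal N$ gives a complex of exact functors

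$$0\to T_{N'}\to T_N\to T_{N''}\to0.$$

Denote its homology functors, from left to right, by $H_2,H_1,H_0$. They vanish at $e$, commute with the actions, and send short exact sequences to long exact sequences.

The condition $H_1(E)=H_0(E)=0$ is stable under extensions. It says that the map of right exact functors $\mathrm{coker}(T_{N'}\to T_N)\to T_{N''}$ is invertible at $E$, so it is also stable under cokernels. By Lemma 2.3, $H_1=H_0=0$. Consequently $H_2$ is an exact functor, and Lemma 2.3 gives $H_2=0$. □

We next describe the simple objects of $\mathcal E$. A word $w=i_1\dots i_n$ in $I$ is *reduced* if adjacent letters differ. For reduced words define $\mathcal C^\circ_\emptyset=\mathcal B$ and $\mathcal C^\circ_{iw}=\mathcal C_i^\circ\boxtimes_{\mathcal B}\mathcal C^\circ_w$, so that

$$\mathcal C_w^\circ=\mathcal C_{i_1}^\circ\boxtimes_{\mathcal B}\dots\boxtimes_{\mathcal B}\mathcal C^\circ_{i_n}.$$

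Proposition 1.4(ii) gives, inductively, exact $\mathcal B$-module functors $\mu_w:\mathcal C^\circ_w\to\mathcal E$ which send $X_1\boxtimes\dots\boxtimes X_n$ to $X_1\otimes\dots\otimes X_n\otimes e$.

**Lemma 2.5** (Normal Form). *Each $\mu_w$ is a closed embedding, and together they induce a bijection $\bigsqcup_w\mathrm{Spec}(\mathcal C_w^\circ)\to\mathrm{Spec}(\mathcal E)$.*

*Proof.* We attach to each stage $\mathcal M$ a set $W$ of reduced words, stable under deletion of the first letter, such that the following hold.

(a) For $w\in W$, the functor $\mu_w$ is a closed embedding into $\mathcal M$. Every simple object of $\mathcal M$ lies in $\mathcal C_w^\circ$ for exactly one $w\in W$.

(b) Let $w\in W$ and $j\in I$. If $w$ begins with $j$ or $jw\in W$, then $\mathcal C_w^\circ\subset\mathcal M_j$. Otherwise $\mathcal C_w^\circ\cap\mathcal M_j=0$.

We start with $W=\{\emptyset\}$ and take unions at limit stages. For an $i$-extension, let $V$ be the set of $w\in W$ which do not begin with $i$ and satisfy $iw\notin W$. Put $W'=W\sqcup iV$.

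A simple object of $\mathcal C_i\boxtimes_{\mathcal B}\mathcal M$ is a composition factor of some $X\otimes S$ with $S\in\mathcal M$ simple. By (a) and Proposition 1.4(iii), it lies in $\mathcal C_i\boxtimes_{\mathcal B}\mathcal C_w^\circ$ for exactly one $w\in W$.

For $w\notin V$, this category is contained in the middle term of (3). For $w\in V$, it meets the middle term in $0$, so its functor to $\mathcal M'$ is a closed embedding by Proposition A.1(ii). Its spectrum is $\mathrm{Spec}(\mathcal C_w^\circ)\sqcup\mathrm{Spec}(\mathcal C_{iw}^\circ)$. Since $\mathrm{Spec}(\mathcal M_i)=\bigsqcup_{w\in W\setminus V}\mathrm{Spec}(\mathcal C_w^\circ)$, Proposition A.1(iii) gives (a) for $W'$.

For $j=i$, every word of $W'$ is in the first case of (b), and $\mathcal M_i'=\mathcal M'$. For $j\ne i$, nothing changes for the old words. A new word $iw$ is in the second case, and $\mathcal C^\circ_{iw}\cap\mathcal M=0$ by (a). This proves (b).

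Every letter occurs cofinally, so every reduced word eventually belongs to $W$. □

## 3. Free Products

Let $\mathcal R$ be $\mathrm{Mor}(\mathcal E,\mathcal E)$ with reversed composition as its monoidal structure. It acts on $\mathcal E$ from the right, and this action commutes with those of $\mathcal B$ and the $\mathcal C_i$.

By Proposition 2.2, $\mathcal E$ is the free right $\mathcal R$-module on $e$. Its $\mathcal R$-module endofunctors are therefore the left multiplications by objects of $\mathcal R$. So the left actions are given by compatible monoidal functors from $\mathcal B$ and the $\mathcal C_i$ to $\mathcal R$.

Transporting all this along $\mathcal R\simeq\mathcal E$, we obtain a monoidal structure on $\mathcal E$ with unit $e$, and monoidal functors $\iota_i$ agreeing on $\mathcal B$:

$$E\otimes E'=T_{E'}(E),\qquad\iota_i(X)=X\otimes e.$$

The action of $\mathcal C_i$ on $\mathcal E$ is now left multiplication through $\iota_i$. The tensor product is exact in $E$ by definition and in $E'$ by Lemma 2.4. Thus $\mathcal E$ is a tensor category and $\iota$ is a cone.

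**Theorem 3.1.** *Assume (F) or (S). Then $\mathcal E$ is the amalgamated free product of $\{\mathcal C_i\}$ over $\mathcal B$, and the following hold.*

(i) *Each $\iota_i$ is a closed embedding, and $\mathcal C_i\cap\mathcal C_j=\mathcal B$ in $\mathcal E$ for $i\ne j$.*

(ii) *For each reduced word $w$, multiplication is a closed embedding $\mathcal C^\circ_w\to\mathcal E$, and*

$$\mathrm{Spec}(\mathcal E)=\mathrm{Spec}(\mathcal B)\ \sqcup\bigsqcup_{\substack{n\ge1\\ i_1\dots i_n\text{ reduced}}}\mathrm{Spec}\big(\mathcal C^\circ_{i_1}\boxtimes_{\mathcal B}\dots\boxtimes_{\mathcal B}\mathcal C^\circ_{i_n}\big).$$

(iii) *If all $\mathcal C_i$ are rigid, so is $\mathcal E$. In case (S), $\mathcal E$ is semisimple.*

*Proof.* A cone into $\mathcal T$ makes $\mathcal T$ a total module by left multiplication. Right multiplications are endomorphisms of this total module. Put $F=T_{\mathbf 1}:\mathcal E\to\mathcal T$.

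For $E'\in\mathcal E$, the morphisms $F(-)\otimes F(E')$ and $F(-\otimes E')$ both take the value $F(E')$ at $e$. By Proposition 2.2, this identification extends uniquely to an isomorphism of morphisms

$$\phi_{-,E'}:F(-)\otimes F(E')\longrightarrow F(-\otimes E').$$

Naturality in $E'$ and the axioms of a monoidal functor are equalities between maps in $\mathrm{Mor}(\mathcal E,\mathcal T)$, when read as functions of the first variable. They hold at $e$, hence everywhere. The module structure of $F$ gives isomorphisms $F\iota_i\cong F_i$ which are compatible over $\mathcal B$. They are monoidal because $\phi$ respects the module structures.

Conversely, let $F'$ be a tensor functor with an isomorphism of $F'\circ\iota$ with the given cone. These data make $F'$ a morphism of total modules with $F'(e)\cong\mathbf 1$, and its monoidal constraint is an isomorphism of morphisms in the first variable. There is a unique isomorphism of morphisms $F'\cong F$ respecting the units. It is monoidal by the uniqueness of $\phi$, and it respects the cones. Any monoidal isomorphism respecting the cones is an isomorphism of morphisms respecting the units, so it equals this one. This proves the universal property.

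(i) At the first occurrence of $i$ we have $\mathcal M_i=0$, so $\mathcal M'=\mathcal C_i\boxtimes_{\mathcal B}\mathcal M$. By Proposition 1.4(iii), this contains $\mathcal C_i=\mathcal C_i\boxtimes_{\mathcal B}\mathcal B$ as a closed subcategory, which meets $\mathcal M$ in $\mathcal B$. Moreover $\mathcal M$ contains $\mathcal C_j$ for all $j<i$.

(ii) This is Lemma 2.5.

(iii) In case (S), $\mathcal E$ is a separable $\mathcal B$-module and hence semisimple.

For rigidity, extend the tensor product to the Grothendieck category $\mathrm{Ind}\,\mathcal E$, where it remains biexact. Let $[E,-]$ be the right adjoint of $-\otimes E$. An object $E\in\mathcal E$ has a left dual in $\mathcal E$ exactly when $[E,\mathbf 1]\in\mathcal E$ and the canonical map $V\otimes[E,\mathbf 1]\to[E,V]$ is invertible for all $V$.

The class of such $E$ contains $e$ and is stable under the actions. It is stable under cokernels, because $[-,V]$ turns cokernels into kernels.

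Let $0\to E'\to E\to E''\to0$ be exact, with $E'$ and $E''$ in the class. For injective $Q$, the functor $[-,Q]$ is exact, since $\mathrm{Hom}(V,[-,Q])=\mathrm{Hom}(V\otimes-,Q)$ is exact for every $V$. An injective resolution of $V$ therefore yields an exact sequence

$$0\to[E'',V]\to[E,V]\to[E',V]\to R^1[E'',-](V).$$

The last term vanishes because $[E'',-]\cong-\otimes E''^*$ is exact. Taking $V=\mathbf 1$ shows that $[E,\mathbf 1]\in\mathcal E$, and the five lemma then shows that $E$ is in the class. By Lemma 2.3, every object has a left dual. Right duals are treated in the same way, using the right adjoint of $E\otimes-$. □

Since every tensor category is flat over $\mathrm{vec}$, free products require no hypothesis.

**Theorem 3.2.** *Every family $\{\mathcal C_i\}$ of tensor categories has a free product $*_i\,\mathcal C_i$, which contains each $\mathcal C_i$ as a tensor subcategory. Its simple objects are, without repetition,*

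$$X_1\otimes\dots\otimes X_n,\qquad n\ge0,\quad X_r\in\mathrm{Spec}(\mathcal C_{i_r})\setminus\{\mathbf 1\},\quad i_r\ne i_{r+1}.$$

*Its Grothendieck ring is the free product of the Grothendieck rings of the factors. It is rigid if all factors are rigid, and semisimple if all factors are semisimple.*

*Proof.* Apply Theorem 3.1 with $\mathcal B=\mathrm{vec}$. Then $\mathcal C^\circ_w$ is a Deligne product, which gives the list of simple objects. The canonical map from the free product of the Grothendieck rings sends its basis of alternating words bijectively onto this list. For semisimple factors, induction shows that every stage is semisimple, since the inclusion in (3) is then that of a direct summand. □

For semisimple factors over $\mathbb C$, the universal property gives a tensor functor to the category constructed in [17]. It induces a bijection on simple objects, so it is an equivalence.

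*Remark.* Let $\mathcal C_i$ be the category of finite-dimensional comodules over a Hopf algebra $H_i$. The forgetful functors induce a fibre functor on $*_i\,\mathcal C_i$. By Tannaka duality, the corresponding Hopf algebra has the universal property of $*_iH_i$. So Theorem 3.2 contains [1, Proposition 5.1]. For $k[x]$ and $k[y]$ with primitive generators we get $k\langle x,y\rangle$, and $\mathrm{Ext}^1(\mathbf 1,\mathbf 1)$ is its space of primitive elements. This is the example of the introduction.

## 4. Necessity of Flatness

We now show that flatness cannot be weakened as a condition on the individual factors. Let $\mathcal Z(\mathcal B)$ be the Drinfeld centre of a finite tensor category $\mathcal B$. Then $\mathcal B\boxtimes\mathcal Z(\mathcal B)$ is a finite tensor category containing $\mathcal B=\mathcal B\boxtimes\mathbf 1$.

**Theorem 4.1.** *Let $\mathcal B$ be a finite tensor subcategory of a rigid tensor category $\mathcal C$. The following are equivalent.*

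(a) *$\mathcal C$ is flat over $\mathcal B$.*

(b) *The amalgamated free product $\mathcal C*_{\mathcal B}\mathcal D$ exists for every tensor category $\mathcal D$ flat over $\mathcal B$.*

(c) *It exists for $\mathcal D=\mathcal B\boxtimes\mathcal Z(\mathcal B)$.*

(d) *For every simple algebra $A$ in $\mathcal B$, the functor $\otimes_A:\mathcal C_A\times{}_A\mathcal C\to\mathcal C$ is biexact.*

*Proof.* The implications (a)⇒(b)⇒(c) follow from Theorem 3.1 and Lemma 1.3(ii).

(c)⇒(d). Let $A$ be simple, and let $V$ be a non-zero projective object of $\mathcal Z(\mathcal B)$. The half-braiding makes $A\otimes V$ an $A$-bimodule, which we claim is projective in ${}_A\mathcal B_A$.

Since $A$ is exact and simple, ${}_A\mathcal B_A$ is a finite tensor category [8, §7.12]. By Schauenburg's theorem [12], $V\mapsto A\otimes V$ is an equivalence $\mathcal Z(\mathcal B)\simeq\mathcal Z({}_A\mathcal B_A)$. The forgetful functor from the centre of a finite tensor category is surjective, and surjective tensor functors between finite tensor categories preserve projectives [8, Corollary 7.13.11, Theorem 6.1.16]. The claim follows. Thus $A\otimes V$ is a summand of a free bimodule $A\otimes B\otimes A$.

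Let $X\in\mathcal C_A$ and $Y\in{}_A\mathcal C$. The object $A\boxtimes V$ is an $A$-bimodule in $\mathcal D$, so in $\mathcal C*_{\mathcal B}\mathcal D$ we can form

$$L=\mathrm{Tor}_1^A\big(X\otimes_A(A\boxtimes V),\,Y\big).$$

In any tensor category, the objects having all iterated duals are stable under tensor products, kernels and cokernels. Indeed, the dual of a cokernel is the kernel of the transposed map, and conversely. So $L$ has a dual. If $L\ne0$, the coevaluation $\mathbf 1\to L\otimes L^*$ is a monomorphism, and hence no tensor functor kills $L$.

We evaluate $L$ on two cones. The first has target $\mathcal C$. It consists of the identity of $\mathcal C$ and the functor $B\boxtimes V'\mapsto B\otimes V'$ on $\mathcal D$, made monoidal by the half-braidings. It sends $X\otimes_A(A\boxtimes V)$ to a summand of the free module $X\otimes B\otimes A$. It therefore kills $L$, and so $L=0$.

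The second cone consists of the inclusions of $\mathcal C$ and $\mathcal D$ into $\mathcal C\boxtimes\mathcal Z(\mathcal B)$. It sends $L$ to $\mathrm{Tor}_1^A(X,Y)\boxtimes V$. Hence $\mathrm{Tor}_1^A(X,Y)=0$ for all $X$ and $Y$, which gives (d).

(d)⇒(a). A semiprime algebra $A$ in $\mathcal B$ is a finite product of simple algebras, so $\otimes_A$ is biexact. For $Z,Z'\in\mathcal C_A$, the functor $U\mapsto\mathrm{Hom}_A(U\otimes Z,Z')$ is represented by

$$\underline{\mathrm{Hom}}(Z,Z')=(Z\otimes_A{}^*Z')^*,$$

which is therefore exact in $Z'$. Thus $\underline{\mathrm{Hom}}(Z,Z\otimes A)\to\underline{\mathrm{Hom}}(Z,Z)$ is an epimorphism. Its pullback along the unit $\mathbf 1\to\underline{\mathrm{Hom}}(Z,Z)$ is the required $u:U\to\mathbf 1$. □

Both test categories in this proof are rigid. The theorem therefore remains true if one works with rigid tensor categories throughout.

**Corollary 4.2.** *Let $A$ be a finite-dimensional Hopf algebra which is not semisimple, and let $\mathcal B$ be its category of finite-dimensional comodules. There is a rigid tensor category $\mathcal C\supset\mathcal B$ such that $\mathcal C$ and $\mathcal B\boxtimes\mathcal Z(\mathcal B)$ have no amalgamated free product over $\mathcal B$.*

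*Proof.* By Skryabin [13, Theorem 0.1 and Lemma 1.2], $A$ is a Hopf subalgebra of a Hopf algebra $H$ with bijective antipode which is not flat over $A$ on either side. Let $\mathcal C$ be the category of finite-dimensional $H$-comodules. By the fundamental theorem of Hopf modules, $A$ is a simple algebra in $\mathcal B$.

Suppose that $\mathcal C$ is flat over $\mathcal B$. For $Z\in\mathcal C_A$, a vector of $U$ mapped to $1$ by $u$ yields an $A$-linear section of $Z\otimes A\to Z$. So $Z$ is projective as an ordinary $A$-module. But $H$ is the directed union of the objects $WA\in\mathcal C_A$, where $W$ runs over its finite-dimensional subcomodules. Then $H$ is flat over $A$, a contradiction. Now apply Theorem 4.1. □

Sweedler's four-dimensional Hopf algebra gives such an example over $\mathbb C$. In characteristic $p$, the group algebra of $\mathbb Z/p$ gives one in which $\mathcal B$ is a fusion category. So neither hypothesis on $\mathcal B$ in Lemma 1.3(i) can be dropped.

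## Appendix A.

We construct here the pushouts used in Section 2. Write $\mathrm{Ex}(\mathcal A,\mathcal N)$ for the category of exact functors and all natural transformations.

Recall from [8, §§1.9–1.10] that a locally finite category has an exact faithful functor to $\mathrm{vec}$. Any such functor identifies the category with the finite-dimensional comodules over a coalgebra, and functors over $\mathrm{vec}$ correspond to coalgebra maps. Closed subcategories correspond to subcoalgebras. In particular, a coalgebra map induces a closed embedding exactly when it is injective.

**Proposition A.1** (Gluing). *Let $\mathcal A_1$ and $\mathcal A_2$ be locally finite, let $\mathcal A_0\subset\mathcal A_2$ be closed, and let $F:\mathcal A_0\to\mathcal A_1$ be exact. There are a locally finite category $\mathcal P$, exact functors $G_j:\mathcal A_j\to\mathcal P$ $(j=1,2)$ and an isomorphism $G_1F\cong G_2|_{\mathcal A_0}$ with the following properties.*

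(i) *For every abelian category $\mathcal N$, restriction is an equivalence onto the 2-fibre product:*

$$\mathrm{Ex}(\mathcal P,\mathcal N)\simeq\mathrm{Ex}(\mathcal A_1,\mathcal N)\times_{\mathrm{Ex}(\mathcal A_0,\mathcal N)}\mathrm{Ex}(\mathcal A_2,\mathcal N).$$

(ii) *$G_1$ is a closed embedding. If $\mathcal K\subset\mathcal A_2$ is closed and $F|_{\mathcal K\cap\mathcal A_0}$ is a closed embedding, then so is $G_2|_{\mathcal K}$.*

(iii) *$G_1$ and $G_2$ induce a bijection*

$$\mathrm{Spec}(\mathcal A_1)\sqcup\big(\mathrm{Spec}(\mathcal A_2)\setminus\mathrm{Spec}(\mathcal A_0)\big)\longrightarrow\mathrm{Spec}(\mathcal P).$$

(iv) *If the given data are $\mathcal C$-modules and module functors, then so are $\mathcal P$, $G_1$ and $G_2$, and (i) holds for exact module functors into any $\mathcal C$-module.*

*Proof.* We first reduce to the case of faithful $F$. Let $\Sigma$ be the set of simple objects of $\mathcal A_0$ killed by $F$. Replace $\mathcal A_0$ and $\mathcal A_2$ by their Serre quotients by the objects whose composition factors all lie in $\Sigma$. This changes neither the right side of (i) nor the left side of (iii).

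Morphisms and subobjects in a Serre quotient are computed from subobjects and quotients in the original category. So the new $\mathcal A_0$ is closed in the new $\mathcal A_2$. A category $\mathcal K$ as in (ii) contains no member of $\Sigma$, so it too embeds as a closed subcategory. If $K\in\mathcal K$ becomes isomorphic to $M\in\mathcal A_0$, the isomorphism is represented by a monomorphism from $K$ to a quotient of $M$. Hence $\mathcal K\cap\mathcal A_0$ is unchanged.

So assume that $F$ is faithful. Choose an exact faithful functor $\omega_1:\mathcal A_1\to\mathrm{vec}$ and put $\omega_0=\omega_1F$. These give coalgebras $C_1$ and $C_0$ and a coalgebra map $f:C_0\to C_1$.

We extend $\omega_0$ to $\mathcal A_2$. The regular comodule $C_0$ is injective in $\mathrm{Ind}\,\mathcal A_0$, and $\omega_0\cong\mathrm{Hom}(-,C_0)^*$. Let $Q$ be the injective hull in $\mathrm{Ind}\,\mathcal A_2$ of

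$$C_0\ \oplus\bigoplus_{S\in\mathrm{Spec}(\mathcal A_2)\setminus\mathrm{Spec}(\mathcal A_0)}S.$$

Every simple object has finite non-zero multiplicity in the socle of $Q$. Hence $\omega_2=\mathrm{Hom}(-,Q)^*$ is an exact faithful functor $\mathcal A_2\to\mathrm{vec}$. The largest subobject of $Q$ in $\mathrm{Ind}\,\mathcal A_0$ contains $C_0$ and has the same socle, so it equals $C_0$ by injectivity. Thus $\omega_2$ extends $\omega_0$, and $C_0$ is a subcoalgebra of the coalgebra $C_2$ of $\omega_2$.

Let $\mathcal P$ be the category of finite-dimensional comodules over the coalgebra

$$P=(C_1\oplus C_2)\big/\{(f(c),-c):c\in C_0\},$$

and let $G_j$ be induced by $C_j\to P$.

(ii) The map $C_1\to P$ is injective, and the kernel of $C_2\to P$ is $\ker f$. So a subcoalgebra $K\subset C_2$ injects into $P$ as soon as $f$ is injective on $K\cap C_0$.

(iii) Let $K$ be the sum of the simple subcoalgebras of $C_2$ not contained in $C_0$. Then $K\cap C_0=0$, so $C_1\oplus K\to P$ is injective. Hence the listed objects remain simple and pairwise non-isomorphic.

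Any simple $P$-comodule embeds in $P$, which is a quotient of $C_1\oplus C_2$. It is therefore a composition factor of some $G_j(S)$ with $S$ simple. If $j=2$ and $S\in\mathcal A_0$, then $G_2(S)\cong G_1F(S)$ has all its composition factors in $\mathcal A_1$. So the list is complete.

(i) Consider finite-dimensional subcoalgebras $C_j'\subset C_j$ with $C_0'=C_2'\cap C_0$ and $f(C_0')\subset C_1'$. These triples form a directed system exhausting the $C_j$. Their pushouts inject into $P$ and exhaust it. An exact functor on a directed union is a compatible system of exact functors, so we may assume that all the coalgebras are finite-dimensional.

The four categories are then the categories of finite-dimensional right modules over algebras $R_0,R_1,R_2$ and

$$R=R_1\times_{R_0}R_2,\qquad\text{with }R_2\to R_0\text{ surjective}.$$

A right exact functor $\mathcal P\to\mathcal N$ has the form $-\otimes_RN$, where $N\in\mathcal N$ carries a left action of $R$. Its restriction to $\mathcal A_j$ corresponds to $R_j\otimes_RN$. Call $N$ flat if the functor is exact.

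For flat $N$, the exact sequence $0\to R\to R_1\oplus R_2\to R_0\to0$ shows that $N$ is the fibre product of its restrictions.

Conversely, let $N_1$ and $N_2$ be flat over $R_1$ and $R_2$, with an isomorphism $R_0\otimes_{R_1}N_1\cong R_0\otimes_{R_2}N_2=:N_0$. Put $N=N_1\times_{N_0}N_2$. We must show that $N$ is flat and that the canonical maps $R_j\otimes_RN\to N_j$ are invertible.

Choose an exact faithful functor from $\mathcal N$ to arbitrary vector spaces, such as $\mathrm{Hom}(-,Q')^*$ for an injective cogenerator $Q'$ of $\mathrm{Ind}\,\mathcal N$. It commutes with these constructions, and it preserves and reflects flatness and isomorphisms. So we may assume that $N_1$ and $N_2$ are ordinary flat modules. They are then projective, since the algebras are finite-dimensional. Milnor's theorem [11, Theorems 2.1–2.3] states that, for a fibre product of rings with one of the two maps surjective, the module $N$ patched from projective modules is projective and $R_j\otimes_RN\cong N_j$ canonically. This proves (i).

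(iv) For $X\in\mathcal C$, the functors $G_j(X\otimes-)$ agree on $\mathcal A_0$ through the module structures. By (i) they glue to an exact endofunctor $X\otimes-$ of $\mathcal P$, functorially in $X$. Since restriction in (i) is fully faithful, the associativity and unit constraints glue as well, and their axioms can be checked on $\mathcal A_1$ and $\mathcal A_2$. For the same reason, module structures on exact functors, and module transformations between them, glue uniquely.

Finally, a short exact sequence in $\mathcal C$ remains exact when applied to an object $G_j(M)$. By (iii) this covers all simple objects of $\mathcal P$, and induction on the length covers the rest. So the action is biexact. □
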